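\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\diag}{\textup{diag}}
\newcommand{\tr}{\textup{tr}}
\newcommand{\ev}{\textup{ev}}
\newcommand{\id}{\textup{id}}
\newcommand{\ad}{\textup{Ad}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof that the Razak--Jacelon algebra is terminal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jacelon's theorem that there is a simple, monotracial, stably projectionless $C^*$-algebra $W$ which is terminal among simple Razak algebras equipped with a trace of norm at most one. Two polar decompositions reduce the uniqueness of maps on a building block to a question about a single positive element, and one homotopy of finite dimensional representations provides both $W$ and the maps into it. No classification theorem, Cuntz semigroup or semiprojectivity is used. We deduce that $W$ is unique, that its nondegenerate endomorphisms are approximately inner, and that it has a trace-preserving embedding into $M(W)_\infty\cap W'$.
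\end{abstract}

\maketitle

\section{Introduction} \label{introduction}

The Elliott Programme seeks to classify simple nuclear $C^*$-algebras by $K$-theory and traces. One of its first successes in the stably projectionless setting was Razak's classification \cite{Razak} of the simple inductive limits of the \emph{building blocks}
\[
A(n,n') := \{ f\in C([0,1], M_{n'}) : f(0) = c^{\oplus a}\oplus 0_n,\ f(1) = c^{\oplus(a+1)} \text{ for some } c\in M_n \},
\]
where $n'=(a+1)n$ and $a\ge 1$. By a \emph{Razak algebra} we mean a nonzero inductive limit of a sequence of building blocks. Jacelon \cite{Jacelon} singled out one of these, now called the Razak--Jacelon algebra $W$, as a stably finite counterpart of the Cuntz algebra $\mathcal{O}_2$. It has since become a basic object of nonunital classification (see \cite{EGLN} and \cite{Nawata}).

Write $T^+B$ for the cone of densely defined lower semicontinuous traces on a $C^*$-algebra $B$, and $\Sigma_B$ for the set of traces of norm at most one. Approximate unitary equivalence, denoted $\sim_{a.u.}$, is implemented by unitaries in the minimal unitization $\widetilde B$ of the codomain. Our subject is the following theorem (see Proposition 3.5, Theorem 4.5 and Corollary 4.6 of \cite{Jacelon}).

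\begin{theorem}[Jacelon] \label{main}
There is a simple Razak algebra $W$, unique up to isomorphism, with a tracial state $\tau$ such that $T^+W=\mathbb{R}_+\tau$. It is nuclear and stably projectionless, and $K_*(W)=0$. For every simple Razak algebra $B$ and every $\rho\in\Sigma_B$ there is a $^*$-homomorphism $\psi:B\to W$ with $\tau\circ\psi=\rho$, and $\psi$ is unique up to approximate unitary equivalence. In particular, every nondegenerate endomorphism of $W$ is approximately inner.
\end{theorem}

The proof in \cite{Jacelon} takes as input Razak's local existence and local uniqueness theorems \cite[Theorems 3.1 and 4.1]{Razak}, his classification theorem, and the semiprojectivity of the building blocks. Alternatively, one can appeal to Robert's classification of $^*$-homomorphisms \cite{Robert}. That route requires the functor $\textup{Cu}^\sim$, its permanence properties, the theorem of Ciuperca and Elliott \cite{CE} on $C_0(0,1]$, and a computation of the invariant. Jacelon and Vignati \cite{JV} realize $W$, without classification, as a Fra\"iss\'e limit of building blocks with faithful diffuse tracial states. They do so by analysing diagonal maps and several distances between them, and then applying a combinatorial reduction from \cite{Robert}. Finally, Nawata \cite{Nawata} derives approximate innerness from properties of the central sequence algebra.

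The proof given here rests on two observations. The first is that, in a $C^*$-algebra where every element has a unitary polar decomposition, a $^*$-homomorphism from a building block is determined up to \emph{exact} unitary equivalence by the image of one positive element (Proposition \ref{one element}). Applied in a sequence algebra, this leaves only the eigenvalues of two positive elements to be compared. We never have to put a $^*$-homomorphism into diagonal form or perturb it into a finite stage of $W$. The second is that a constant field of point evaluations can be made to satisfy the boundary conditions of a building block by altering two of its summands on an arbitrarily short interval (Lemma \ref{collar}). This gives the connecting maps of $W$ as well as the local existence theorem. Traces with atoms, or of norm less than one, need no separate treatment.

Several of the ideas are borrowed. The use of the eigenvalues of a canonical positive element $h$ goes back to \cite{Razak}. The closest precedent for Proposition \ref{one element} is Robert's reduction to $C_0(0,1]$ by stable isomorphism and by adding and removing units (\cite[\S5]{Robert}; see also \cite[\S5]{JV} and the appendix of \cite{EGLN}). Our passage from $h$ to $1-h$ is an explicit form of that reduction. Polar decompositions are used to produce conjugating unitaries in \cite[Lemma 6]{CES} and \cite[\S2.3]{Robert}, and related generators for the building blocks appear in \cite{JW}. Lemma \ref{paths}(ii) is essentially \cite[Theorem 3.1]{JST}, which builds on \cite{Thomsen}; we include a short proof. Obtaining simplicity from point evaluations is a device of Goodearl \cite{Goodearl}.

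Beyond general $C^*$-algebra theory, we use the standard facts recalled in section \ref{building blocks}, general position for paths, Weyl's eigenvalue inequality and, for the uniqueness of $W$, Elliott's intertwining argument. We do not reprove Razak's classification for other trace cones, nor the isomorphism $W\otimes W\cong W$, which was conjectured in \cite{Jacelon} and follows from \cite{EGLN}.

Section \ref{construction of W} contains the construction of $W$, and section \ref{categorical} completes the proof of Theorem \ref{main}. In section \ref{central} we recover the central embedding of \cite[Theorem 6.4]{Jacelon}.

\section{The building blocks} \label{building blocks}

In this section $A=A(n,n')$, with $n'=(a+1)n$. We identify $\widetilde A$ with $A+\mathbb{C}1\subset C([0,1],M_{n'})$ and define positive contractions $h,\hat h\in A$ by
\[
h(t)=1_{an}\oplus t1_n, \qquad \hat h=(2h-1)_+.
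\]
A projection over $A$ has constant rank, while its ranks at the endpoints are $ar$ and $(a+1)r$ for some $r$. Hence $A$ is stably projectionless. The extension $0\to C_0((0,1),M_{n'})\to A\to M_n\to 0$ has exponential map $\pm((a+1)-a):\mathbb{Z}\to\mathbb{Z}$, so $K_*(A)=0$. These properties, like separability and nuclearity, pass to Razak algebras.

\subsection*{Irreducible representations.} Up to unitary equivalence these are the evaluations $\ev_t$ for $0<t<1$ and the map $\ev_\infty:A\to M_n$, $f\mapsto c$. At the endpoints,
\begin{equation} \label{ends}
\ev_0=\ev_\infty^{\oplus a}\oplus 0_n, \qquad \ev_1=\ev_\infty^{\oplus(a+1)}.
\end{equation}
Since $h$ has eigenvalue $1$ in each irreducible representation, $\|\varphi(h)\|=1$ for every nonzero $^*$-homomorphism $\varphi$ on $A$.

\subsection*{Connecting maps.} Suppose that such a $\varphi$ has nonzero kernel. Then there is an open interval $J\subset(0,1)$ such that no $\ev_t$ with $t\in J$ factors through $\varphi$. The spectrum of $\varphi(h)$ therefore misses $J$, and it contains $1$, so $\varphi(A)$ has a nonzero projection. It follows that nonzero maps between building blocks are injective, and that every Razak algebra is the closure of an increasing union $\bigcup_j A_j$ of building blocks. We write $h_j$, $\hat h_j$ and $\ev^j_t$ for the elements and evaluations belonging to $A_j$.

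\subsection*{Traces.} Let $\tr$ be the normalized trace on a matrix algebra. The elements of $T^+A$ are the bounded traces
\[
\tr\otimes\mu: f\mapsto\int\tr(f(t))\,d\mu(t),
\]
where $\mu$ is a finite positive Borel measure on $(0,1]$, and $\|\tr\otimes\mu\|=\mu((0,1])$. As $\tr(\hat h(t)^2)\ge a/(a+1)\ge1/2$ for every $t$, we have
\begin{equation} \label{norm}
\|\sigma\|\le 2\sigma(\hat h^2) \quad\text{for every}\quad \sigma\in T^+A.
\end{equation}
For a Razak algebra $B=\overline{\bigcup_j A_j}$, restriction identifies $T^+B$ with the set of compatible sequences in $\prod_j T^+A_j$. This is the continuity of the trace cone under inductive limits (see \cite[\S3.3]{ERS}). By lower semicontinuity, $\|\sigma\|=\lim_j\|\sigma|_{A_j}\|\in[0,\infty]$ for $\sigma\in T^+B$.

\section{The construction of $W$} \label{construction of W}

By (\ref{ends}), moving an evaluation from $0$ to $1$ creates one extra copy of $\ev_\infty$. All of our $^*$-homomorphisms come from this fact.

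\begin{lemma} \label{collar}
Let $B=A(n,(a+1)n)$ and $A=A(N,(b+1)N)$ be building blocks and let $0<\delta\le1$. Let $\pi:B\to M_N$ be a nonempty direct sum of evaluations at points of $(0,1]$, possibly padded with zeros. Then there is a $^*$-homomorphism $\theta:B\to A$ of the form
\[
\theta(f)(t)=\pi(f)^{\oplus(b-1)}\oplus\gamma_t(f),
\]
where $\gamma_t=\pi\oplus\pi$ for $t\ge\delta$.
\end{lemma}

\begin{proof}
It suffices to find a pointwise continuous path $(\gamma_t)_{0\le t\le\delta}$ of $^*$-homomorphisms $B\to M_{2N}$ from $\pi\oplus0_N$ to $\pi\oplus\pi$. Unitarily equivalent maps are homotopic, because the unitary group of $M_{2N}$ is connected. For $qn\le 2N$, put $\kappa_q=\ev_\infty^{\oplus q}\oplus 0_{2N-qn}$. Sliding all the evaluation points to $1$ joins $\pi\oplus 0_N$ to $\kappa_r$ and $\pi\oplus\pi$ to $\kappa_{2r}$, for some $r>a$. For $r\le q<2r$, the path
\[
\ev_\infty^{\oplus(q-a)}\oplus\ev_s\oplus 0_{2N-(q+1)n}, \qquad 0\le s\le 1,
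\]
joins $\kappa_q$ to $\kappa_{q+1}$.
\end{proof}

\begin{proposition} \label{construction}
There is a simple Razak algebra $W$ with a tracial state $\tau$ such that $T^+W=\mathbb{R}_+\tau$.
\end{proposition}

\begin{proof}
We construct $A_1\subset A_2\subset\cdots$ with $A_j=A(n_j,2^{j+1}n_j)$, starting from $n_1=1$. Given $A_j$, fix a dense sequence in it, and let $F_j\subset A_j$ consist of the first $j$ terms of each of the sequences fixed so far. Every $f\in A_j$ attains its norm on $(0,1]$, so there is a finite nonempty direct sum $\pi_j$ of evaluations at points of $(0,1]$ with $\|\pi_j(f)\|=\|f\|$ for $f\in F_j$. Let $n_{j+1}$ be the dimension of $\pi_j$, and embed $A_j$ in $A_{j+1}$ by applying Lemma \ref{collar} to $\pi_j$ with $\delta=1$. Set $W=\overline{\bigcup_jA_j}$.

Let $I$ be a proper closed ideal of $W$. For large $j$, the ideal $I\cap A_{j+1}$ of $A_{j+1}$ is proper, so is annihilated by some $\ev_t^{j+1}$. For $f\in F_j$ we then have
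\[
\|f+I\|=\|f+I\cap A_{j+1}\|\ge\|\ev^{j+1}_t(f)\|\ge\|\pi_j(f)\|=\|f\|.
\]
The sets $F_j$ increase and have dense union, so $I=0$. Thus $W$ is simple.

The summand $\gamma_t$ occupies a proportion $2^{-j-1}$ of each fibre of $A_{j+1}$, so
\begin{equation} \label{collapse}
\big\|\sigma|_{A_j}-\|\sigma\|\,\tr\circ\pi_j\big\|\le2^{-j}\|\sigma\| \quad\text{for every}\quad\sigma\in T^+A_{j+1}.
\end{equation}
Each $\tr\circ\pi_j$ is a state. With $c=\prod_{j\ge1}(1-2^{-j})>0$, it follows that $\|\sigma|_{A_1}\|\ge c\|\sigma\|$ for every $j$ and every $\sigma\in T^+A_j$. Hence every element of $T^+W$ is bounded. By (\ref{collapse}), any tracial state on $W$ is the pointwise limit of $(\tr\circ\pi_j)$ on $\bigcup_iA_i$, so there is at most one. Finally, any pointwise cluster point of this sequence extends to a bounded trace on $W$. It is nonzero because $\tr(\pi_j(\hat h_1^2))\ge c/2$ by (\ref{norm}).
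\end{proof}

\section{A categorical description of $W$} \label{categorical}

From now on $W=\overline{\bigcup_jA_j}$, with $A_j=A(n_j,n_j')$, is \emph{any} simple Razak algebra with a tracial state $\tau$ such that $T^+W=\mathbb{R}_+\tau$. The results thus apply directly to the inductive system of \cite{Jacelon} as well as to the one above. The terminal property (Theorem \ref{terminal}) will be read off from the following lemma, in which $B$ need not be simple.

\begin{lemma} \label{tracial embedding}
Let $B$ be a Razak algebra and let $\rho\in\Sigma_B$ be faithful.
\begin{enumerate}[(i)]
\item There is a $^*$-homomorphism $\psi:B\to W$ with $\tau\circ\psi=\rho$.
\item Any two such $^*$-homomorphisms are approximately unitarily equivalent.
\end{enumerate}
\end{lemma}

We begin with the algebraic part of the proof. Say that a unital $C^*$-algebra $E$ has \emph{unitary polar decompositions} if every $z\in E$ can be written as $u|z|$ with $u\in E$ unitary.

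\begin{lemma} \label{polar}
Suppose that $E$ has unitary polar decompositions. Let $(s_i)$ and $(t_i)$ be finite families in $E$, with the same index set, such that $s_i^*s_i=t_i^*t_i$ for all $i$ and $s_i^*s_j=t_i^*t_j=0$ for $i\ne j$. Then there is a unitary $u\in E$ with $us_i=t_i$ for all $i$.
\end{lemma}

\begin{proof}
Put $c_i=s_i^*s_i$ and $z=\sum_it_is_i^*$. Then $z^*z=\sum_is_ic_is_i^*=(\sum_is_is_i^*)^2$, so $z=u\sum_is_is_i^*$ for some unitary $u$. Multiplying on the right by $s_j$ gives $(t_j-us_j)c_j=0$, and hence $(t_j-us_j)c_j^{1/m}=0$ for all $m$. Since $s_jc_j^{1/m}\to s_j$ and $t_jc_j^{1/m}\to t_j$, we get $t_j=us_j$.
\end{proof}

Write the building block $B=A(n,(a+1)n)$ as $R\otimes M_n$, where $R=A(1,a+1)$. We call $k=h\otimes e_{11}$ its \emph{corner element}, where $h(t)=\diag(1,\ldots,1,t)$ is taken in $R$. The spectrum of $k$ is $[0,1]$.

\begin{proposition} \label{one element}
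Suppose that $E$ has unitary polar decompositions, and let $B$ be a building block with corner element $k$. If $\varphi,\psi:B\to E$ are $^*$-homomorphisms such that $\varphi(k)$ and $\psi(k)$ are unitarily equivalent, then $\varphi$ and $\psi$ are unitarily equivalent.
\end{proposition}

\begin{proof}
Define $x_1,\ldots,x_a\in R$ by $x_i(t)=\sqrt{t(1-t)}\,e_{i,a+1}$, so that
\begin{equation} \label{relations}
hx_i=x_i, \qquad x_i^*x_j=\delta_{ij}(h-h^2).
\end{equation}
For $p\in C_0(0,1)$ we have $p(h)(t)=p(t)e_{a+1,a+1}$. The elements $p(h)$ and $x_ip(h)$ therefore generate the ideal $I=C_0((0,1),M_{a+1})$. As $R=I+\mathbb{C}h$, the algebra $R$ is generated by $h,x_1,\ldots,x_a$. Moreover $hRh$ is dense in $R$, since it contains $h^3$ and every compactly supported element of $I$.

We first make $\varphi$ and $\psi$ agree on $R\otimes e_{11}$. Write $\varphi_0(r)=\varphi(r\otimes e_{11})$ and $\psi_0(r)=\psi(r\otimes e_{11})$. We may assume that $\varphi_0(h)=\psi_0(h)$, and we put $y=1-\varphi_0(h)$. By (\ref{relations}), Lemma \ref{polar} applies to the families
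\[
(y,\varphi_0(x_1),\ldots,\varphi_0(x_a)) \quad\text{and}\quad (y,\psi_0(x_1),\ldots,\psi_0(x_a)).
\]
It gives a unitary $u$ with $uy=y$ and $u\varphi_0(x_i)=\psi_0(x_i)$. Then $yu^*=y$, so $u\varphi_0(h)u^*=\psi_0(h)$. Also $\varphi_0(x_i)(u^*-1)=0$, because $\varphi_0(x_i^*x_i)(u^*-1)=(1-y)y(u^*-1)=0$. Thus $u\varphi_0(x_i)u^*=\psi_0(x_i)$, and so $\ad_u\circ\varphi_0=\psi_0$.

We may now assume that $\varphi_0=\psi_0$. Lemma \ref{polar} applies to $s_i=\varphi(h\otimes e_{i1})$ and $t_i=\psi(h\otimes e_{i1})$, $1\le i\le n$, and gives a unitary $v$ with $vs_i=t_i$. For $r\in R$,
\[
v\varphi(hrh\otimes e_{ij})v^*=vs_i\varphi_0(r)s_j^*v^*=t_i\psi_0(r)t_j^*=\psi(hrh\otimes e_{ij}).
\]
By density, $\ad_v\circ\varphi=\psi$.
\end{proof}

Next we need two facts about paths of matrices, both of which come from general position. Recall what this says. If a closed subset $S$ of a finite dimensional real vector space is a finite union of submanifolds of codimension at least two, then a path with endpoints outside $S$ can be uniformly approximated by paths that have the same endpoints and avoid $S$. This applies to the singular complex matrices (real codimension two) and, within the self-adjoint matrices, to those with a repeated eigenvalue (real codimension three).

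For a self-adjoint matrix $x$, let $\Lambda(x)=\diag(\lambda_1(x),\lambda_2(x),\ldots)$ list its eigenvalues in decreasing order. Weyl's inequality says that $\|\Lambda(x)-\Lambda(y)\|\le\|x-y\|$. For elements $f,g$ of a $C^*$-algebra $A$, let $d_U(f,g)$ be the infimum of $\|ufu^*-g\|$ over unitaries $u\in\widetilde A$.

\begin{lemma} \label{paths}
Let $A=A(n,(a+1)n)$ be a building block.
\begin{enumerate}[(i)]
\item The invertible elements are dense in $\widetilde A$.
\item If $f,g\in A$ are positive, then $d_U(f,g)\le\sup_t\|\Lambda(f(t))-\Lambda(g(t))\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Add a small scalar to make both endpoint values invertible, and then use general position. Membership of $\widetilde A$ depends only on the endpoint values.

(ii) There are permutation matrices $P_0,P_1$ such that $P_0^*(d^{\oplus a}\oplus0_n)P_0$ and $P_1^*d^{\oplus(a+1)}P_1$ have decreasing diagonals whenever $d\in M_n$ is diagonal with decreasing nonnegative entries. Choose a unitary $w_f\in M_n$ with $\ev_\infty(f)=w_f\Lambda(\ev_\infty(f))w_f^*$, and put
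\[
V_0=(w_f^{\oplus a}\oplus1_n)P_0, \qquad V_1=w_f^{\oplus(a+1)}P_1.
\]
Then $f(s)=V_s\Lambda(f(s))V_s^*$ for $s=0,1$.

Let $\epsilon>0$. Add $(1-t)V_0\Delta V_0^*+tV_1\Delta V_1^*$ to $f(t)$, where $\Delta$ is a small real diagonal matrix with strictly decreasing entries, and then use general position. This gives a self-adjoint path $f'$ with no repeated eigenvalues such that $\|f-f'\|<\epsilon$ and $f'(s)=V_s\Lambda(f'(s))V_s^*$ for $s=0,1$. The eigenspaces of $f'$ form line bundles over $[0,1]$. These are trivial and the circle is connected, so they have continuous unit sections with any prescribed endpoint values. Hence there is a unitary path $v_f$ from $V_0$ to $V_1$ with $f'=v_f\Lambda(f')v_f^*$. By Weyl's inequality, $\|f-v_f\Lambda(f)v_f^*\|<2\epsilon$.

Choose $w_g$ and $v_g$ in the same way, and put $u=v_gv_f^*$ and $w=w_gw_f^*$. The permutations cancel, leaving $u(0)=w^{\oplus a}\oplus1_n$ and $u(1)=w^{\oplus(a+1)}$. So $u-1\in A$, and $\|ufu^*-g\|\le\|\Lambda(f)-\Lambda(g)\|+4\epsilon$.
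\end{proof}

The hypothesis on the traces of $W$ enters through a compactness argument.

\begin{lemma} \label{fibres}
If $x\in\bigcup_iA_i$ is self-adjoint and $\tau(x)>0$, then for all sufficiently large $j$ we have $\tr(\ev^j_t(x))>0$ for every $t\in[0,1]$. Moreover, $n_j\to\infty$.
\end{lemma}

\begin{proof}
The continuous function $t\mapsto\|\ev_t^j(h_1)\|$ is nonzero and takes values in $\{0,1\}$, so it never vanishes. If the first assertion fails, then rescaling suitable traces $\tr\circ\ev_t^j$ therefore gives, for infinitely many $j$, a trace $\sigma_j\in T^+A_j$ with $\sigma_j(h_1)=1$ and $\sigma_j(x)\le0$.

Fix $i$. As $W$ is simple, there are finitely many $r_l\in\bigcup_mA_m$ such that $\|h_i-\sum_lr_lh_1r_l^*\|<1/4$. Since $\hat h_ih_i\hat h_i\ge\hat h_i^2/2$, we get $\hat h_i^2\le4\sum_l\hat h_ir_lh_1r_l^*\hat h_i$. By (\ref{norm}), for large $j$,
\[
\|\sigma_j|_{A_i}\|\le2\sigma_j(\hat h_i^2)\le8\sum_l\|r_l\|^2.
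\]
A diagonal subsequence of $(\sigma_j)$ thus converges pointwise on each $A_i$ to a bounded trace. These traces are compatible, so they come from an element $c\tau$ of $T^+W$. But then $c\tau(h_1)=1$ and $c\tau(x)\le0$, which is impossible.

Now take $q$ pairwise orthogonal nonzero positive elements of $A_1$. Since $\tau$ is faithful, for large $j$ none of them is annihilated by $\ev_1^j$, nor therefore by $\ev^j_\infty$. Hence $n_j\ge q$.
\end{proof}

\begin{proposition}[Local existence] \label{local existence}
Let $B=A(n,n')$ be a building block. The traces $\tau\circ\theta$, where $\theta:B\to W$ is a $^*$-homomorphism, are weak$^*$ dense in $\Sigma_B$.
\end{proposition}

\begin{proof}
It is enough to approximate a finite sum $\rho=\sum_lc_l\,\tr\circ\ev_{s_l}$ with $s_l\in(0,1]$, $c_l>0$ and $0<\sum_lc_l\le1$. Let $\pi_j:B\to M_{n_j}$ consist of $\lfloor c_ln_j/n'\rfloor$ copies of $\ev_{s_l}$ for each $l$, padded with zeros. As $n_j\to\infty$, we have $\tr\circ\pi_j\to\rho$, and $\pi_j\ne0$ for large $j$.

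Write $\tau|_{A_j}=\tr\otimes\mu_j$. The masses $\mu_j((0,1])$ increase to $1$, so there are $\delta_j\in(0,1]$ with $\mu_j([\delta_j,1])\to1$. Let $\theta_j:B\to A_j$ be given by Lemma \ref{collar} for $\pi_j$ and $\delta_j$. Then $\tr\circ\ev^j_t\circ\theta_j=\tr\circ\pi_j$ for $t\ge\delta_j$, so
\[
\|\tau\circ\theta_j-\tr\circ\pi_j\|\le2\big(1-\mu_j([\delta_j,1])\big)\to0. \qedhere
\]
\end{proof}

\begin{proposition}[Local uniqueness] \label{local uniqueness}
Let $B$ be a building block and let $\varphi_m,\psi_m:B\to W$ be sequences of $^*$-homomorphisms such that $\tau\circ\varphi_m$ and $\tau\circ\psi_m$ converge pointwise to the same faithful trace $\rho$. Then there are unitaries $u_m\in\widetilde W$ such that $\|u_m\varphi_m(f)u_m^*-\psi_m(f)\|\to0$ for every $f\in B$.
\end{proposition}

\begin{proof}
Let $k$ be the corner element of $B$. We claim that $d_U(\varphi_m(k),\psi_m(k))\to0$. Fix $K\ge2$ and put $p_l(s)=\min\{1,(Ks-l)_+\}$. Since $\rho$ is faithful and $k$ has spectrum $[0,1]$, we have $\rho(p_l(k))>\rho(p_{l+1}(k))$ for $0\le l<K$. So for all large $m$, the elements $f=\varphi_m(k)$ and $g=\psi_m(k)$ satisfy
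\begin{equation} \label{interlace}
\tau(p_l(f))>\tau(p_{l+1}(g)) \quad\text{and}\quad \tau(p_l(g))>\tau(p_{l+1}(f)) \qquad (0\le l<K).
\end{equation}
Fix such an $m$. As the inequalities are strict, we can replace $f$ and $g$ by positive contractions in some $A_i$, moving each by less than $1/K$ and preserving (\ref{interlace}). By Lemma \ref{fibres} there is $j\ge i$ such that (\ref{interlace}) holds with $\tr\circ\ev_t^j$ in place of $\tau$, for every $t$.

Regard $f$ and $g$ as elements of $A_j$. If $\lambda_r(g(t))\ge(l+2)/K$, then $p_{l+1}(g(t))$ has at least $r$ eigenvalues equal to $1$. The positive contraction $p_l(f(t))$ has larger trace, so has rank at least $r$; that is, $\lambda_r(f(t))>l/K$. It follows that $\lambda_r(g(t))\le\lambda_r(f(t))+3/K$ for all $r$ and $t$, and likewise with $f$ and $g$ exchanged. Lemma \ref{paths}(ii) now gives $d_U(\varphi_m(k),\psi_m(k))\le5/K$, proving the claim.

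Let $E=\ell^\infty(\widetilde W)/c_0(\widetilde W)$. By Lemma \ref{paths}(i) the invertibles are dense in $\widetilde W$, so every $z\in E$ is represented by a sequence of invertibles $z_m$. The unitaries $z_m|z_m|^{-1}$ then show that $E$ has unitary polar decompositions. By the claim, the $^*$-homomorphisms $B\to E$ induced by $(\varphi_m)$ and $(\psi_m)$ send $k$ to unitarily equivalent elements. By Proposition \ref{one element} they are conjugate by a unitary of $E$, and this lifts to a sequence of unitaries $u_m\in\widetilde W$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tracial embedding}]
Write $B=\overline{\bigcup_iB_i}$ for an increasing sequence of building blocks. Part (ii) is Proposition \ref{local uniqueness} applied to constant sequences on each $B_i$.

For (i), choose increasing finite sets $F_m\subset B_m$ whose union contains a dense subset of every $B_i$. Proposition \ref{local existence} gives $\theta_m:B_m\to W$ with $|\tau(\theta_m(f))-\rho(f)|<1/m$ for $f\in F_m$. Thus $\tau\circ\theta_m\to\rho$ pointwise on each $B_i$.

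For each $i$ there is $m_i\ge i$ such that, whenever $m,m'\ge m_i$, some unitary conjugate of $\theta_{m'}$ is within $2^{-i}$ of $\theta_m$ on $F_i$. Otherwise we would have two sequences of maps on $B_i$ contradicting Proposition \ref{local uniqueness}. Taking the $m_i$ to be increasing, we can successively choose unitary conjugates $\psi_i$ of $\theta_{m_i}$ with $\|\psi_{i+1}(f)-\psi_i(f)\|\le2^{-i}$ for $f\in F_i$. The $\psi_i$ converge pointwise on $\bigcup_iB_i$, and the limit extends to a $^*$-homomorphism $\psi:B\to W$ with $\tau\circ\psi=\rho$.
\end{proof}

Let $\mathcal{C}$ be the category of pairs $(B,\rho)$, with $B$ a simple Razak algebra and $\rho\in\Sigma_B$, whose morphisms are the approximate unitary equivalence classes of trace-preserving $^*$-homomorphisms. We use Elliott's intertwining argument in the following form \cite[Corollary 2.3.4]{Rordam}. If $\varphi:A\to B$ and $\psi:B\to A$ are $^*$-homomorphisms between separable $C^*$-algebras with $\psi\circ\varphi\sim_{a.u.}\id_A$ and $\varphi\circ\psi\sim_{a.u.}\id_B$, then $\varphi$ is approximately unitarily equivalent to an isomorphism.

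\begin{theorem} \label{terminal}
The pair $(W,\tau)$ is terminal in $\mathcal{C}$: it receives exactly one morphism from each object. Any other terminal object is related to it by a trace-preserving $^*$-isomorphism.
\end{theorem}

\begin{proof}
Let $(B,\rho)$ be an object. If $\rho=0$, then the zero map is the only trace-preserving map $B\to W$, because $\tau$ is faithful. Otherwise $\rho$ is faithful by simplicity, and Lemma \ref{tracial embedding} applies. The morphisms between two terminal objects are mutually inverse, so the intertwining argument gives the second assertion.
\end{proof}

Since $W$ was an arbitrary simple Razak algebra whose trace cone is generated by a tracial state, all such algebras are isomorphic. Together with Proposition \ref{construction}, the next corollary therefore completes the proof of Theorem \ref{main}.

\begin{corollary} \label{inner}
If an endomorphism $\theta$ of $W$ preserves $\tau$, and in particular if it is nondegenerate, then $\theta\sim_{a.u.}\id_W$.
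\end{corollary}

\begin{proof}
The object $(W,\tau)$ has only one endomorphism in $\mathcal{C}$. A nondegenerate $\theta$ preserves approximate units, so $\tau\circ\theta$ is a tracial state and hence equals $\tau$.
\end{proof}

\section{Asymptotically central sequences} \label{central}

Let $\mathcal{Q}=\overline{\bigcup_jM_{j!}}$ be the universal UHF algebra, with tracial state $\tau_\mathcal{Q}$, and recall that $\mathcal{Q}\cong\mathcal{Q}^{\otimes\infty}$.

\begin{lemma} \label{uhf}
There is an embedding $\iota:W\to\mathcal{Q}$ with $\tau_\mathcal{Q}\circ\iota=\tau$, and $W\otimes\mathcal{Q}\cong W$.
\end{lemma}

\begin{proof}
Propositions \ref{local existence} and \ref{local uniqueness} also hold with codomain $(\mathcal{Q},\tau_\mathcal{Q})$. For the former, use the maps $\pi_j$ themselves, with $n_j=j!$. The proof of the latter needs only Lemmas \ref{paths} and \ref{fibres}, whose analogues for the matrix algebras $M_{j!}$ are immediate. The proof of Lemma \ref{tracial embedding}(i) then gives $\iota$, which is injective because $\tau$ is faithful.

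The algebra $W\otimes\mathcal{Q}=\overline{\bigcup_jA_j\otimes M_{j!}}$ is a simple Razak algebra. Any element of $T^+(W\otimes\mathcal{Q})$ restricts to $c\,\tau\otimes\tr$ on $W\otimes M_{j!}$, where $c$ is determined on $W\otimes1$ and so does not depend on $j$. Hence $T^+(W\otimes\mathcal{Q})=\mathbb{R}_+(\tau\otimes\tau_\mathcal{Q})$, and the uniqueness of $W$ applies.
\end{proof}

\begin{theorem} \label{central sequence}
Let $C$ be a $C^*$-algebra with $C\cong C\otimes\mathcal{Q}$, for example $C=W$. Then there are $^*$-homomorphisms $\sigma_m$ from $W$ to the multiplier algebra $M(C)$ such that
\[
\|[\sigma_m(x),c]\|\to0 \quad\text{and}\quad \|\sigma_m(x)c\|\to\|x\|\|c\| \qquad (x\in W,\ c\in C),
\]
and such that $\rho\circ\sigma_m=\tau$ for every tracial state $\rho$ on $C$, extended canonically to $M(C)$.
\end{theorem}

\begin{proof}
Identify $C$ with $C\otimes\mathcal{Q}^{\otimes\infty}$, and let $\sigma_m$ be $\iota$ followed by the unital inclusion of the $m$th copy of $\mathcal{Q}$ in the multiplier algebra. If $c\in C\otimes\mathcal{Q}^{\otimes l}$ and $m>l$, then $\sigma_m(x)$ commutes with $c$ and $\|\sigma_m(x)c\|=\|x\|\|c\|$. Such elements $c$ are dense, which gives both limits. Finally, $\rho$ restricts to $\tau_\mathcal{Q}$ on each copy of $\mathcal{Q}$.
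\end{proof}

Taking $C=W$ gives a trace-preserving embedding of $W$ into $M(W)_\infty\cap W'$, where $M(W)_\infty=\ell^\infty(M(W))/c_0(M(W))$.

\begin{thebibliography}{99}

\bibitem{CE} A. Ciuperca and G. A. Elliott, \emph{A remark on invariants for $C^*$-algebras of stable rank one}, Int. Math. Res. Not. (2008), arXiv:0707.2220.

\bibitem{CES} A. Ciuperca, G. A. Elliott and L. Santiago, \emph{On inductive limits of type I $C^*$-algebras with one-dimensional spectrum}, Int. Math. Res. Not. (2011), arXiv:1004.0262.

\bibitem{EGLN} G. A. Elliott, G. Gong, H. Lin and Z. Niu, \emph{The classification of simple separable KK-contractible $C^*$-algebras with finite nuclear dimension}, J. Geom. Phys. \textbf{158} (2020), arXiv:1712.09463.

\bibitem{ERS} G. A. Elliott, L. Robert and L. Santiago, \emph{The cone of lower semicontinuous traces on a $C^*$-algebra}, Amer. J. Math. \textbf{133} (2011), arXiv:0805.3122.

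\bibitem{Goodearl} K. R. Goodearl, \emph{Notes on a class of simple $C^*$-algebras with real rank zero}, Publ. Mat. \textbf{36} (1992), 637--654.

\bibitem{Jacelon} B. Jacelon, \emph{A simple, monotracial, stably projectionless $C^*$-algebra}, J. Lond. Math. Soc. (2) \textbf{87} (2013), arXiv:1006.5397.

\bibitem{JST} B. Jacelon, K. R. Strung and A. S. Toms, \emph{Unitary orbits of self-adjoint operators in simple $\mathcal{Z}$-stable $C^*$-algebras}, J. Funct. Anal. \textbf{269} (2015), arXiv:1502.05272.

\bibitem{JV} B. Jacelon and A. Vignati, \emph{Stably projectionless Fra\"iss\'e limits}, arXiv:2108.11835.

\bibitem{JW} B. Jacelon and W. Winter, \emph{$\mathcal{Z}$ is universal}, J. Noncommut. Geom. \textbf{8} (2014), arXiv:1208.6162.

\bibitem{Nawata} N. Nawata, \emph{A characterization of the Razak--Jacelon algebra}, Anal. PDE \textbf{16} (2023), 1799--1824.

\bibitem{Razak} S. Razak, \emph{On the classification of simple stably projectionless $C^*$-algebras}, Canad. J. Math. \textbf{54} (2002), 138--224.

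\bibitem{Robert} L. Robert, \emph{Classification of inductive limits of 1-dimensional NCCW complexes}, Adv. Math. \textbf{231} (2012), arXiv:1007.1964.

\bibitem{Rordam} M. R\o rdam, \emph{Classification of nuclear, simple $C^*$-algebras}, Encyclopaedia Math. Sci. \textbf{126}, Springer, Berlin, 2002.

\bibitem{Thomsen} K. Thomsen, \emph{Homomorphisms between finite direct sums of circle algebras}, Linear and Multilinear Algebra \textbf{32} (1992), 33--50.

\end{thebibliography}

\end{document}
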